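\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathptmx}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\RM}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\Hor}{\mathcal H}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title{A short proof of the quantization of\\ quasi-Poisson principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected Lie group and let $Z\in\Lambda^3(\g)^\g$. We construct an associator $\Phi$ for which every quasi-Poisson principal $G$-bundle can be quantized. This contains Halbout's theorem, in which $Z=[r,r]$ and $\g$ is allowed to deform. The proof uses Tamarkin's Lie bialgebra of an operad, one resolution, and inductions on the order in $\hbar$. It needs no formality morphism, no globalization and no quantization of coboundary Lie bialgebras. The twist quantization of the latter is a corollary.
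\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

We work over $\RM$. Fix a connected Lie group $G$ with Lie algebra $\g$, and an invariant skew-symmetric tensor $Z\in\Lambda^3(\g)^\g\subset\g^{\otimes3}$. Let $X\to M$ be a principal $G$-bundle. We write $\gamma$ for the action of $U(\g)$ on $C^\infty(X)$ and for its tensor powers, and $m_0$ for the product of functions. The first definition below comes from \cite{AK,AKM} and the second from \cite{EE}.

\begin{definition}
A quasi-Poisson $(\g,Z)$-structure on $X$ is an invariant bivector $\pi$ with $[\pi,\pi]_S=\gamma(Z)$. In terms of the bracket of $\pi$, the condition is
\begin{equation}\label{jac}
\{\{f,g\},h\}+\{\{g,h\},f\}+\{\{h,f\},g\}=m_0\big(\gamma(Z)(f\otimes g\otimes h)\big).
\end{equation}
\end{definition}

Let $U_+$ be the augmentation ideal of $U(\g)$. An \emph{associator} is an invariant $\Phi\in1+\hbar^2U_+^{\otimes3}[[\hbar]]$ satisfying the pentagon equation
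\begin{equation}\label{pent}
\Phi^{1,2,34}\Phi^{12,3,4}=\Phi^{2,3,4}\Phi^{1,23,4}\Phi^{1,2,3}.
\end{equation}

\begin{definition}
A quantization of $(X,\pi)$ associated to $\Phi$ is a series $m_\star=m_0+O(\hbar)$ of invariant bidifferential operators such that $f\star g-g\star f=\hbar\{f,g\}+O(\hbar^2)$ and
\begin{equation}\label{assoc}
m_\star(m_\star\otimes1)=m_\star(1\otimes m_\star)\gamma(\Phi).
\end{equation}
\end{definition}

Enriquez and Etingof \cite{EE} conjectured that quasi-Poisson principal bundles can be quantized. The case $G=\{e\}$ is due to Kontsevich \cite{Ko}, the case $Z=0$ to Dolgushev \cite{Do}, and the case $X=G$ was treated by Enriquez and Halbout \cite{EH}. The main theorem of Halbout's paper \cite{Ha3} assumes that $Z=[r,r]$ with $r\in\Lambda^2(\g)$. It asserts that there are a deformation $\g_\hbar$ of $\g$ and an associator $\Phi$ such that every $(X,\pi)$ has a quantization in the category of $(U(\g_\hbar),\Phi)$-modules. We prove the following statement, which gives that theorem with $\g_\hbar=\g[[\hbar]]$.

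\begin{theorem}\label{main}
For every $Z\in\Lambda^3(\g)^\g$ there is an associator $\Phi=1+\frac{\hbar^2}{6}Z+O(\hbar^3)$ such that every quasi-Poisson $(\g,Z)$-structure on every principal $G$-bundle has a quantization associated to $\Phi$.
\end{theorem}

The argument of \cite{Ha3} quantizes $r$ by \cite{EH}, builds a local $L_\infty$-morphism from the formality theorem for Lie bialgebras \cite{Ha1}, twists it, corrects it, and globalizes it with Fedosov resolutions. We use none of these steps.

Our idea is to cancel two curvatures. The bivector $\pi$ fails to satisfy the Maurer--Cartan equation by $Z$. The product $m_0$, composed in the category defined by $\Phi$, fails by $1-\Phi$. Working on a single fibre, we choose $\Phi$ and an invariant correction $\beta$ so that the curvature of $m_0+\beta$ is exactly the trivector $-\hbar^2Z/6$. By invariance $m_0+\beta$ commutes with $\pi$, so the two curvatures add up to zero. This takes place in a Gerstenhaber algebra $T$, joined to the invariant polydifferential operators $D$ by strict morphisms
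\[
T\ \stackrel{\epsilon}{\longleftarrow}\ C(K)\ \subset\ C(L(D))\ \supset\ D .
\]
The two outer maps are quasi-isomorphisms modulo $\hbar$, so the solution can be carried to $D$.

The only deep result we use is Theorem \ref{tam}, a purely algebraic theorem of Tamarkin. It is a consequence of Etingof--Kazhdan theory \cite{EK}, on which \cite{Ha3} also depends. We do not use \cite{Ko} or \cite{Do}.

\begin{remark}
Several ideas are borrowed. Composing operators in the category defined by $\Phi$ is from \cite{Ha3}. Comparing polyvectors and operators inside an algebra such as $C(L(D))$ is from \cite{Ha1}. Our resolution extends the one of Dolgushev, Tamarkin and Tsygan \cite{DTT}, and for $G=\{e\}$ our proof is essentially theirs. What we add is the choice of $(\Phi,\beta)$ and the inclusion of all vertical operators in the resolution. Related results ``up to homotopy'' were obtained by \v Severa \cite{Se} for Poisson principal bundles and by Pridham \cite{Pr} for $1$-shifted coisotropic structures.
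\end{remark}

Here is the plan.

\noindent - Section \ref{s1} states Tamarkin's theorem and proves three general lemmas.

\noindent - Section \ref{s2} introduces the operad $D$ and constructs $\Phi$ and $\beta$.

\noindent - Section \ref{s3} constructs the resolution $\epsilon$.

\noindent - Section \ref{s4} proves Theorem \ref{main}.

\noindent - Section \ref{s5} applies it to coboundary Lie bialgebras.

\subsection*{Notations}

Superscripts as in \eqref{pent} denote the usual coproduct insertions. Unadorned tensor products are over $\RM$. All our $\RM[[\hbar]]$-modules have the form $W[[\hbar]]$, and linear constructions on them are performed on $W$ and then extended to power series. When $\Phi$ satisfies \eqref{pent} only modulo $\hbar^n$, everything built from it is taken modulo $\hbar^n$.

\section{Operads and Lie bialgebras}\label{s1}

\subsection{Definitions}

Our operads $E=\bigoplus_{n\ge0}E(n)$ are linear and nonsymmetric, with an identity $\id\in E(1)$. We set $|x|=n-1$ for $x\in E(n)$. The braces \cite{GV} and the Gerstenhaber bracket are
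\begin{gather*}
x\{x_1,\dots,x_k\}=\sum(-1)^{\sum_j i_j|x_j|}\,x(\id,\dots,x_1,\dots,x_k,\dots,\id),\\
[x,x']=x\{x'\}-(-1)^{|x||x'|}x'\{x\}.
\end{gather*}
The sum runs over order-preserving insertions, and $i_j$ is the number of inputs in front of $x_j$. For $m\in E(2)$ we have $m\{m\}=m\circ_1m-m\circ_2m$.

A \emph{tree} in given elements of $E$ is an expression $x\{t_1,\dots,t_k\}$, $k\ge0$, where $x$ is one of the elements, the branches $t_i$ are again trees, and each element is used once. An \emph{$m$-tree} has one extra vertex, which carries $m$ and has exactly two branches.

For a graded space $W$, let $L(W)$ be the cofree Lie coalgebra. It is spanned by the \emph{words} $x_1|\cdots|x_k$, $k\ge1$, with \emph{letters} $x_i\in W$, modulo shuffle products. Its cobracket is the antisymmetrized deconcatenation, whose kernel is $W$. Let $\pr:L(W)\to W$ be the projection. A coderivation $d$ of degree one is determined by the restrictions $d_k$ of $\pr\circ\, d$ to words of length $k$:
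\begin{equation}\label{coder}
d(x_1|\cdots|x_n)=\sum_{i,k}(-1)^{|x_1|+\dots+|x_i|}\,x_1|\cdots|x_i|\,d_k(x_{i+1}|\cdots|x_{i+k})\,|\cdots|x_n .
\end{equation}
Likewise, a Lie bialgebra bracket on $L(W)$ is determined by $\ell(y,y')=\pr[y,y']$. Iterating the cocycle identity gives the following rule.

\begin{itemize}
\item[(B)] The bracket $[y,y']$ is a combination of words, each consisting of one letter $\ell(u,u')$, where $u$ and $u'$ are subwords of $y$ and $y'$, and of all the remaining letters of $y$ and $y'$, in some order.
\end{itemize}

\subsection{Tamarkin's Lie bialgebra}

\begin{theorem}[\cite{Ta}; see also \cite{GH} and {\cite[Section 5]{CV}}]\label{tam}
For every operad $E$, the Lie coalgebra $L(E)$ has a bracket of degree zero making it a graded Lie bialgebra. Every $m\in E(2)$ with $m\{m\}=0$ gives a differential $d$ of this Lie bialgebra. Moreover:
\begin{enumerate}
\item On letters, $\ell(x,x')=[x,x']$, $d_1x=[m,x]$ and
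\[
d_2(x|x')=\tfrac12\big(m\{x,x'\}-(-1)^{|x||x'|}m\{x',x\}\big).
\]
\item In general $\ell(y,y')$ is a combination of trees in the letters of $y$ and $y'$, and $d_k(y)$, $k\ge2$, is a combination of $m$-trees in the letters of $y$. Up to Koszul signs, the coefficients are universal constants.
\end{enumerate}
\end{theorem}

In \cite{CV} this is Theorem 5.1 together with Lemmas 5.2 and 5.3 and the paragraph after them. There it is phrased as a morphism of operads $\overline G_\infty\to B_\infty$. We apply it to $E$, with its braces and its product $m\{-,-\}$, and expand iterated braces into trees. For degree reasons the product occurs once in $d_k$ and does not occur in $\ell$.

Part (a) of the next lemma is known for perfect Lie algebras of unary operations \cite[Lemma 4.7]{Ha2}, \cite[Proposition 5.5]{CV}, and we adapt that argument.

\begin{lemma}\label{inner}
\textup{(a)} For $v\in E(1)$, the operator $[v,-]$ acts on words letter by letter.

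\textup{(b)} For every $m\in E(2)$, associative or not, the components of the coderivation $[m,-]$ are given by the formulas for $d_k$ in Theorem \ref{tam}.
\end{lemma}

\begin{proof}
(a) Let $\lambda_v$ be the letterwise action and put $e_v=\ad_v-\lambda_v$. This is a coderivation which vanishes on letters. Since $[u,-]$ is a derivation of the operad for $u\in E(1)$, the map $\lambda_u$ is a derivation of the bracket of $L(E)$. Hence $[\lambda_u,\ad_v]=\ad_{[u,v]}$, and so $e_{[u,v]}=-[e_u,e_v]$.

Assume that, in all operads, all $e_v$ vanish on words of length less than $k$. Let $y$ have length $k$. Then $e_vy$ has zero cobracket, so it is a letter. Thus $e_ue_vy=0$, and $e_{uv}y=e_{vu}y$. In the free operad on $u$, $v$ and the letters of $y$, the two sides have no monomial in common, so both vanish. Now specialize $u$ to $\id$.

(b) We have $[\id,x]=-|x|x$ on letters, so $[\id,y]=-|y|y$ on words by (a). If $m\{m\}=0$, apply $d$ to this equality. Since $d(\id)=m$, we get $[m,y]=dy$. Now the identity $\ell(m,y)=d_k(y)$ is linear in $m$, while the relation $m\{m\}=0$ is quadratic. So the identity already holds in the free operad on $m$ and the letters of $y$.
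\end{proof}

From now on $d=[m,-]$. Suppose that $1\in E(0)$ is a unit, that is, $m\circ_11=m\circ_21=\id$. Call $x$ \emph{normalized} if $x\circ_i1=0$ for all $i$. The elements of $E(0)$ and the element $m\{m\}$ are normalized. Normalized elements are stable under the braces, under $m\{-,-\}$ and under $d_1$, hence under all $d_k$.

\begin{lemma}\label{unit}
For $k\ge3$, the map $d_k$ vanishes on every word in normalized letters which contains the letter $1$.
\end{lemma}

\begin{proof}
A tree in normalized letters vanishes if a branch equal to $\pm1$ is attached to a letter. Since $m\{1,1\}=1$, the maps $d_j$, $j\ge3$, therefore vanish on words containing $1$ twice. For the same reason $\pr d^2=\ell(m\{m\},-)$ vanishes on words containing $1$.

We argue by induction on $k$. Let $y|1|z$ have length $k$, and expand $\pr d^2(y|1|1|z)=0$ by \eqref{coder}. We have $d_11=0$, and $d_2$ with one argument $1$ is $\pm\id$. So only the following three terms can survive.
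\begin{itemize}
\item The inner operation is $d_2(1|1)$.
\item The inner operation is $d_2$, applied to the last letter of $y$ and the first $1$. If $y$ is empty, this term is replaced by $\pm d_2(1|d_k(1|z))$.
\item The mirror image of the previous term, on the side of $z$.
\end{itemize}
Each of them equals $\pm d_k(y|1|z)$. A sum of three signs is not zero, so $d_k(y|1|z)=0$.
\end{proof}

\subsection{The functor $C$}

For a Lie subcoalgebra $K\subset L(W)$, let $C(K)=S^{\ge1}(K[-1])$, with product $\wedge$. A word $y$ has degree $|y|+1$ in $C(K)$. The Chevalley--Eilenberg differential is the derivation given by cutting words in two:
\[
\delta y=\sum_{y=y'|y''}(-1)^{|y'|}\,y'\wedge y'' .
\]
If $K$ is a Lie bialgebra, its bracket extends by the Leibniz rule and makes $C(K)$ a differential Gerstenhaber algebra. The \emph{curvature} of an element $x$ of degree $2$ is $\Omega(x)=\delta x+\frac12[x,x]$. It satisfies the Bianchi identity
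\[
\delta\Omega(x)+[x,\Omega(x)]=0 .
\]
For a letter $m\in E(2)$ we have $\Omega(m)=m\{m\}$. The next lemma is standard.

\begin{lemma}\label{cobar}
Let $d$ be a differential of the Lie coalgebra $L(W)$. Then the inclusion $(W,d_1)\subset(C(L(W)),\delta+d)$ is a quasi-isomorphism. If $G$ acts on $W$ and preserves $d$, this remains true after applying $(Q\otimes-)^G$, for any $G$-module $Q$.
\end{lemma}

\begin{proof}
A free Lie algebra has no homology in weights $n\ge2$. Dually, the part of $(C(L(W)),\delta)$ with $n\ge2$ letters is contractible. Averaging over the symmetric group makes the contraction natural in $W$, hence equivariant. Now filter $C(L(W))/W$ by the number of letters. The graded pieces are double complexes for $\delta$ and $d_1$, and their $\delta$-rows are finite and exact.
\end{proof}

\section{Deformed structures and the associator}\label{s2}

\subsection{The operad of invariant operators}\label{s21}

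Let $\Phi$ be an associator. Let $D(n)$ be the space of series in $\hbar$ of invariant $n$-differential operators on $X$. We regard them as morphisms in the tensor category of $(U(\g)[[\hbar]],\Phi)$-modules, defined on the left-bracketed $n$-th power of $C^\infty(X)[[\hbar]]$. Composition in this category makes $D$ an operad, by Mac Lane's coherence theorem. The composition $x\circ_ix'$ is the usual one modulo $\hbar^2$, and it is exactly the usual one if $x$ or $x'$ has arity at most one. Equation \eqref{assoc} now reads $m_\star\{m_\star\}=0$.

We apply Section \ref{s1} to $E=D$ and $m=m_0$, with the constant function $1$ as unit. Put
\[
R=m_0\{m_0\},\qquad\partial=\delta+[m_0,-],\qquad\text{so that}\qquad
\Omega(m_0+\omega)=R+\partial\omega+\tfrac12[\omega,\omega].
\]
Modulo $\hbar$ the operator $\partial$ is a differential, which we call $\partial_0$.

We shall use three kinds of letters:
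\begin{itemize}
\item the \emph{functions} $A=D(0)=C^\infty(M)[[\hbar]]$;
\item the invariant vector fields $\V\subset D(1)$;
\item the space $N$ of normalized operators of arity at least one which differentiate only along the fibres.
\end{itemize}
All of them are normalized. Inserting a function into an element of $N$ gives zero. Trees and $m_0$-trees are $A$-multilinear on $A\oplus N$. The space $N$ contains $R$, and it is stable under the braces, the maps $d_k$ and $[\V,-]$. Finally, $d_1$ vanishes on $A$ and on $\V$, and
\begin{equation}\label{merge}
d_2(a|x)=ax,\qquad d_2(x|a)=-(-1)^{|x|}ax\qquad(a\in A).
\end{equation}

Let $P=\sum P^{i_1\dots i_n}v_{i_1}\otimes\dots\otimes v_{i_n}$ be a skew-symmetric tensor in elements of $\V$, with $n=2$ or $3$. It defines a letter $P\in D(n)$. It also defines a product of letters
\[
\widehat P=-\sum P^{i_1\dots i_n}\,v_{i_1}\wedge\dots\wedge v_{i_n},
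\]
and $\partial\widehat P=0$. For $d_1$-closed letters we have $\partial_0(x|x')=(-1)^{|x|}x\wedge x'+d_2(x|x')$. Using this once if $n=2$ and twice if $n=3$, we find that
\begin{equation}\label{hat}
\widehat P-P\ \text{ is a $\partial_0$-coboundary.}
\end{equation}

\subsection{The case of a fibre}

Take $X=G$, with $G$ acting on the right. In this case we write $O$ instead of $N$, and we put $F=C(L(O))$. Evaluating operators at $e$ identifies $O(n)$ with $U_+^{\otimes n}[[\hbar]]$, the invariant vector fields with $\g$, and $R$ with $1-\Phi$.

Left translations act on $O$ by the adjoint action and preserve all the structure. They are generated by the operators $[\xi,-]$, $\xi\in\g$. So Lemma \ref{inner}(a) gives
\begin{equation}\label{central}
[\g,F^G]=0 .
\end{equation}

Modulo $\hbar$, the map $d_1$ on $O$ is the coHochschild differential, up to sign. Its cohomology is classical \cite{Dr}: antisymmetrization kills coboundaries, and every cocycle is cohomologous to its antisymmetrization, which lies in $\Lambda(\g)$. The same holds in the invariant subcomplex, because the coalgebra isomorphism $U(\g)\simeq S(\g)$ turns the complex into one of semisimple $GL(\g)$-modules. By Lemma \ref{cobar}, every invariant $\partial_0$-cocycle of degree $3$ in $F/\hbar F$ is therefore of the form
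\begin{equation}\label{h3}
z-\partial_0\eta,\qquad z\in\Lambda^3(\g)^\g\subset O(3),\quad\eta\text{ invariant},
\end{equation}
and $z$ depends only on the class of the cocycle in $F/\hbar F$.

\begin{proposition}\label{phi}
There are an associator $\Phi=1+\frac{\hbar^2}{6}Z+O(\hbar^3)$ and an element $\beta\in\hbar^2F^G$ of degree $2$ such that
\begin{equation}\label{fibre}
R+\partial\beta+\tfrac12[\beta,\beta]=-\tfrac{\hbar^2}{6}\widehat Z .
\end{equation}
\end{proposition}

\begin{proof}
We construct $\Phi=e^\varphi$ with $\varphi\in\hbar^2(U_+^{\otimes3})^G[[\hbar]]$ and $\varphi^{3,2,1}=-\varphi$. Assume that \eqref{pent} and \eqref{fibre} hold modulo $\hbar^n$. We start at $n=2$ with $\varphi=0$ and $\beta=0$.

We first extend \eqref{pent}, by Drinfeld's argument \cite[Proposition 3.10]{Dr}. Modulo $\hbar^{n+1}$ its two sides differ by $\hbar^n\psi$, with $\psi\in(U_+^{\otimes4})^G$. Summing over the faces of the three-dimensional associahedron shows that $\psi$ is a cocycle. Reversing the four factors inverts both sides of \eqref{pent}, so $\psi^{4,3,2,1}=-\psi$. This reversal is an even permutation, so the antisymmetrization of $\psi$ vanishes. Hence $\psi$ is the coboundary of some $\chi\in(U_+^{\otimes3})^G$. Reversal commutes with this coboundary, so we may take $\chi^{3,2,1}=-\chi$. Adding $\pm\hbar^n\chi$ to $\varphi$ gives \eqref{pent} modulo $\hbar^{n+1}$. For $n=2$ we take $\chi=0$.

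The structure of $F$ is now defined modulo $\hbar^{n+1}$, and
\[
\Omega(m_0+\beta)=-\tfrac{\hbar^2}{6}\widehat Z+\hbar^n\rho
\]
with $\rho$ invariant. We have $\partial\widehat Z=0$, and $[\beta,\widehat Z]=0$ by \eqref{central}. The Bianchi identity thus gives $\partial_0\rho=0$. Write $\rho=z-\partial_0\eta$ as in \eqref{h3}, and replace $\varphi$ by $\varphi+\hbar^nz$ and $\beta$ by $\beta+\hbar^n\eta$. Since $z$ is a skew-symmetric cocycle, the conditions on $\varphi$ and the pentagon modulo $\hbar^{n+1}$ are preserved. The curvature changes by $\hbar^n(-z+\partial_0\eta)$, because $R=1-\Phi$ and $\beta=O(\hbar^2)$. So \eqref{fibre} holds modulo $\hbar^{n+1}$.

For $n=2$ we have $\rho=\widehat Z/6$, and $z=Z/6$ by \eqref{hat}.
\end{proof}

We fix such $\Phi$ and $\beta$. They depend only on $\g$ and $Z$.

\section{A resolution}\label{s3}

\subsection{Admissible words}

We return to an arbitrary bundle $X$ and choose a connection on it. Then $\V=\Hor\oplus(\V\cap N)$, where the horizontal fields $\Hor$ form a projective $A$-module. Call a word \emph{admissible} if one of the following holds:
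\begin{itemize}
\item each of its letters lies in $A$ or in $N$;
\item one letter lies in $\Hor$ and all the others lie in $A$.
\end{itemize}
These words span a Lie subcoalgebra $K=L(A\oplus N)\oplus K_h$ of $L(D)$. Call an admissible word \emph{degenerate} if it contains a function and has length at least $2$.

\begin{lemma}\label{vanish}
Let $y$ and $y'$ be admissible words.

\textup{(a)} We have $\ell(y,y')=0$, unless both words are single letters or all their letters lie in $N$.

\textup{(b)} If $y$ is degenerate of length $k\ge3$, then $d_k(y)=0$.
\end{lemma}

\begin{proof}
(a) If one word is a single horizontal letter, use Lemma \ref{inner}(a). Otherwise each horizontal letter shares its word with a function. So if the letters do not all lie in $N$, a function $a$ occurs. Follow the path from $a$ to the root of a tree. Since $A$ and $N$ kill functions, a nonzero tree must be a chain $v_1\{\cdots v_j\{a\}\cdots\}$ with $v_i\in\Hor$. Then $a$ is the only function, so all the letters belong to the word containing $a$. This is impossible, as the other word is not empty.

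(b) If the letters lie in $A\oplus N$, then $A$-multilinearity lets us replace a function by $1$, and Lemma \ref{unit} applies. If $y\in K_h$, then $d_k(y)$ has arity $3-k$, so only $k=3$ matters. Let the letters be $v,a,a'$. Then $d_3(y)=\theta(a,a')$ is a universal combination of $v(a)a'$ and $av(a')$. Hence $\theta(a,a')=a'\theta(a,1)+a\theta(1,a')$, which vanishes by Lemma \ref{unit}.
\end{proof}

By (b), each term of $dy$ either contracts a string of letters of $N$ to one letter of $N$, or merges a function with a neighbour as in \eqref{merge}. So $K$ is stable under $d$.

By (a) and rule (B), each term of $[y,y']$ either contracts some letters of $N$ to one letter of $N$, or brackets a horizontal letter of one word with a letter of the other. Since $[\V,-]$ preserves $A$, $N$ and $\V$, the result lies in $K$. Thus $K$ is a Lie sub-bialgebra of $L(D)$. Both operations preserve the total number of functions, and $\ell(y,y')=0$ when $y$ is degenerate. So the degenerate words span a Lie ideal of $K$.

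\subsection{A quasi-isomorphism $\epsilon:C(K)\to T$}

For a locally finite $G$-module $W$, let $\underline W=(C^\infty(X)\otimes W)^G$ be the sections of the associated bundle. The Lie algebra $\V$ acts on $\underline W$ through $C^\infty(X)$. Restriction to the fibres gives $N=\underline O$, compatibly with the braces and the $d_k$, and on $N$ the action of $v\in\V$ is $[v,-]$. The module $\underline{L(O)}$ is the quotient of $L(N)$ obtained by making words $A$-multilinear.

By Lemma \ref{inner}(a), the action of $\V\cap N=\underline\g$ on $\underline{L(O)}$ agrees with the fibrewise bracket. So $\V$ and $\underline{L(O)}$ glue along $\underline\g$ to a graded Lie algebroid $\Hor\oplus\underline{L(O)}$ over $M$. Let
\[
T=S_A\big((\Hor\oplus\underline{L(O)})[-1]\big)=\Lambda_A\Hor\otimes_A(A\oplus\underline F)
\]
be its Gerstenhaber algebra. It contains the invariant polyvector fields $\Lambda_A\V$, with their Schouten bracket. Let $\partial$ be the derivation of $T$ which vanishes on $A$ and $\V$ and is the fibrewise $\partial$ on $\underline F$.

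Define an algebra morphism $\epsilon:C(K)\to T$ as follows. It fixes single letters, it sends a word of $L(N)$ to its class in $\underline{L(O)}$, and it kills degenerate words. It is surjective and does not depend on $\hbar$.

\begin{proposition}\label{res}
The map $\epsilon$ commutes with the brackets and with $\partial$. Modulo $\hbar$ it is a quasi-isomorphism.
\end{proposition}

\begin{proof}
\emph{Brackets.} It suffices to consider two words. Degenerate words span a Lie ideal. On the other words the brackets agree by the definition of $T$, Lemma \ref{inner}(a) and the equality $[A,L(N)]=0$.

\emph{Differentials.} On nondegenerate words $\epsilon\partial=\partial\epsilon$ by definition. For degenerate $y$ we must show that $\epsilon(\partial y)=0$. If $y=a|a'$, then $\partial y=aa'-a\wedge a'$. If $y$ is longer and contains at least two functions, then every term of $\partial y$ has a degenerate factor.

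There remains $y=y'|a|y''$ with a single function $a$. Only two terms survive. The first merges $a$ with its left neighbour, or cuts $a$ off if $y'$ is empty. It gives $-(-1)^{|y'|}a\,\epsilon(y'|y'')$. The second merges $a$ with its right neighbour, or cuts $a$ off if $y''$ is empty. It gives $(-1)^{|y'|}a\,\epsilon(y'|y'')$. They cancel.

\emph{Cohomology.} We work modulo $\hbar$. Adjoin a new unit to all algebras, and put $A^+=\RM\oplus A$ and $Y=A^+\oplus\underline F$. Then $\epsilon$ is the composite
\[
\big(\RM\oplus C(L(A\oplus N))\big)\otimes S(K_h[-1])\longrightarrow Y\otimes S(K_h[-1])\longrightarrow\RM\oplus T .
\]
By Lemma \ref{cobar}, both $C(L(A\oplus N))$ and $A\oplus\underline F$ contain $A\oplus N$ as a quasi-isomorphic subcomplex. So $\epsilon$ is a quasi-isomorphism between them. Filter by the number of letters in the factor $S(K_h[-1])$. On the graded pieces only the differential of the other factor remains, so the first arrow is a quasi-isomorphism.

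Modulo shuffles, the horizontal letter of a word can be moved to the end in a unique way. Thus $K_h=\bigoplus_{j\ge0}A^{\otimes j}\otimes\Hor$. The differential induced on $\mathcal P=A^+\otimes K_h$ merges adjacent letters or moves the first function into $A^+$. So $\mathcal P$ is the bar resolution of the $A^+$-module $\Hor$, and the second arrow is
\[
Y\otimes_{A^+}S_{A^+}(\mathcal P[-1])\longrightarrow Y\otimes_{A^+}S_{A^+}(\Hor[-1]).
\]
Since $\Hor$ is projective over $A^+\simeq\RM\times A$, the map $\mathcal P\to\Hor$ is a homotopy equivalence. In characteristic zero, symmetric powers and tensor products preserve homotopy equivalences. So the second arrow is one too.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}

Let $\pi$ be a quasi-Poisson structure on $X$. Write $B=\frac12\{-,-\}$ as a finite skew-symmetric tensor in invariant vector fields.

\subsection{A solution in $T$}

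Regard $F^G$ as the constant sections in $\underline F\subset T$. The constant sections $R$ and $Z$ are the operators $R$ and $\gamma(Z)$ on $X$, and \eqref{fibre} holds in $T$. By the classical formula for the Schouten square, \eqref{jac} says that
\[
\tfrac12[\widehat B,\widehat B]=\tfrac16\widehat Z\qquad\text{in }\Lambda_A\V .
\]
(The constant can be read off from \eqref{hat}: the antisymmetrization of $\frac12[B,B]=B\{B\}$ is one sixth of the left side of \eqref{jac}.)

Vector fields kill constant sections, so $[\widehat B,\beta]=0$. Also $\partial\widehat B=0$. Hence $\omega=\hbar\widehat B+\beta$ satisfies
\[
R+\partial\omega+\tfrac12[\omega,\omega]=-\tfrac{\hbar^2}{6}\widehat Z+\tfrac{\hbar^2}{6}\widehat Z=0\qquad\text{in }T .
\]

\subsection{Lifting to $C(K)$}

Choose a preimage $\widetilde\omega=\hbar\widehat B+O(\hbar^2)$ of $\omega$ in $C(K)$, and put $x=m_0+\widetilde\omega$. Then $\Omega(x)\in\hbar^2\ker\epsilon$.

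Suppose that $\Omega(x)=\hbar^n\rho+O(\hbar^{n+1})$. The Bianchi identity gives $\partial_0\rho=0$. By Proposition \ref{res}, the kernel of $\epsilon$ is acyclic modulo $\hbar$, so $\rho=-\partial_0\eta$ with $\epsilon(\eta)=0$. Adding $\hbar^n\eta$ to $\widetilde\omega$ puts the curvature in $\hbar^{n+1}\ker\epsilon$. In the limit we obtain
\[
x=m_0+\hbar\widehat B+O(\hbar^2)\in C(L(D)),\qquad\Omega(x)=0 .
\]

\subsection{Moving the solution into $D$}

Suppose that $x=x'+\hbar^ny$, with $n\ge1$ and $x'=m_0+O(\hbar)\in D(2)$. Since $\Omega(x')\in D$, the equation $\Omega(x)=0$ shows that $\partial_0y\in D$ modulo $\hbar$. By Lemma \ref{cobar} there is an element $\xi$ of degree $1$ with $y-\partial_0\xi\in D(2)$ modulo $\hbar$. The gauge transformation $\exp(\hbar^n\xi)$ preserves the equation $\Omega(x)=0$, and it changes $x$ by $-\hbar^n\partial_0\xi+O(\hbar^{n+1})$. So the new $x$ lies in $D(2)$ modulo $\hbar^{n+1}$. For $n=1$, by \eqref{hat}, we can choose $\xi$ with $\widehat B-\partial_0\xi=B$.

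These transformations converge $\hbar$-adically. They produce
\[
m_\star=m_0+\tfrac\hbar2\{-,-\}+O(\hbar^2)\in D(2)\qquad\text{with}\qquad m_\star\{m_\star\}=\Omega(m_\star)=0 .
\]
This is \eqref{assoc}, and Theorem \ref{main} is proved.\qed

\section{Twist quantization of coboundary Lie bialgebras}\label{s5}

The twist of \cite{EH} is an input of \cite{Ha3}, where it is taken over a deformation $\g_\hbar$. We recover it over $\g$ itself.

\begin{corollary}
Let $r\in\Lambda^2(\g)$, and assume that
\[
Z=[r^{1,2},r^{1,3}]+[r^{1,2},r^{2,3}]+[r^{1,3},r^{2,3}]
\]
is invariant. Let $\Phi$ be as in Theorem \ref{main}. Then there is $J=1+\frac\hbar2r+O(\hbar^2)$ in $U(\g)^{\otimes2}[[\hbar]]$ with
\[
J^{1,2}J^{12,3}=J^{2,3}J^{1,23}\Phi .
\]
\end{corollary}

\begin{proof}
Take $X=G$, with the right-invariant bracket whose value at $e$ is $r$. The left side of \eqref{jac} has as its value at $e$ the cyclic sum of $r^{1,2}r^{12,3}$, which is $Z$. Let $J$ be the value at $e$ of the product $m_\star$ of Section \ref{s4}, and evaluate \eqref{assoc} at $e$.
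\end{proof}

\begin{remark}
The associator in Theorem \ref{main} cannot be arbitrary. Let $\g$ be abelian, let $Z=0$, and let $\Phi=\exp(\hbar^3z)$ with $0\ne z\in\Lambda^3(\g)$. A quantization of $(G,0)$ would give an element $J$ as above. Taking logarithms would then make $z$ a coHochschild coboundary, which it is not.
\end{remark}

\end{document}
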